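\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sD}{\mathsf D}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nonlinear Rayleigh-Taylor Growth]
{The Nonlinear Stage of the Rayleigh-Taylor Instability for the Two-Phase Navier-Stokes Equations}
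\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two viscous fluids of infinite depth, the heavy one on top, are separated by a graph with surface tension. We prove that the Rayleigh-Taylor instability of this system does not saturate: a solution whose energy is negative at one instant either breaks down in finite time or grows without bound. In the periodic case its height grows at least like $(t/\log t)^{1/3}$. This applies to all sufficiently small multiples of any linearly unstable shape released from rest. In the whole space we also construct classical solutions which start at distance $1/T$ from equilibrium and reach a height of order $T^2/\log^2T$ at time $T$. The results hold in every dimension and for all viscosities, density ratios and surface tensions.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
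We study two immiscible, viscous, incompressible fluids of infinite depth under gravity. Let $n\ge1$, and let $\Sigma$ be either $\R^n$ or a flat $n$-dimensional torus $\T$. At time $t$ the fluids fill the subsets
\[
\Omega_1(t)=\{y<h(t,x)\},\qquad \Omega_2(t)=\{y>h(t,x)\}
\]
of $\Sigma\times\R$. We write $\Omega(t)$ for their union and $\Gamma(t)$ for the graph of $h(t)$. The velocity $u=(v,w)\in\R^n\times\R$, the height $h$, and the pressure $\pi$, from which the hydrostatic part has been removed, satisfy
\begin{equation}\label{NS}
\left\{
\begin{aligned}
\rho\big(\partial_tu+(u\cdot\nabla)u\big)-\mu\Delta u+\nabla\pi&=0&&\text{in }\Omega(t)\\
\dv u&=0&&\text{in }\Omega(t)\\
-[\![2\mu\sD u-\pi I]\!]N&=(\sigma\kappa+bh)N&&\text{on }\Gamma(t)\\
[\![u]\!]&=0&&\text{on }\Gamma(t)\\
\partial_th&=u\cdot N&&\text{on }\Gamma(t).
\end{aligned}\right.
\end{equation}
Here $\sD u$ is the symmetric part of $\nabla u$, and $[\![\cdot]\!]$ is the value from above minus the value from below. Further, $N=(-\nabla h,1)$, $R=|N|$ and $\kappa=\dv(\nabla h/R)$. In $\Omega_i(t)$ the density $\rho$ and the viscosity $\mu$ are positive constants $\rho_i$ and $\mu_i$. The surface tension is $\sigma>0$ and the acceleration of gravity is $\gamma_a>0$. We assume $\rho_2>\rho_1$ throughout and set
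\[
b=(\rho_2-\rho_1)\gamma_a,\qquad \rho_*=\rho_1+\rho_2,\qquad \tau_*=(b/\sigma)^{1/2}.
\]
The linearly unstable wave numbers are those with $0<|\xi|<\tau_*$. On $\T$ we use the measure of total mass one. The mean of $h$ is then conserved, and we take it to be zero.

By a \emph{solution} on $[0,T)$ we mean a classical solution on $(0,T)$ with the following properties on each compact subinterval of $[0,T)$. The functions $u,\nabla u,h,\nabla h,\nabla^2h$ are bounded in $L_2\cap L_\infty$, and $\partial_tu,\nabla^2u,\nabla\pi$, taken in each phase, are square integrable in space and time. These properties only serve to justify integrations by parts. A solution \emph{breaks down} if it cannot be continued to all times in this class, as happens when the interface overturns.

\smallskip
For $\Sigma=\R^n$, local well-posedness in an $L_p$-setting is due to Pr\"uss and Simonett \cite{PS10a,PS11}. In \cite{PS10} they proved that the flat state is unstable: there is $\ve_0>0$ such that some arbitrarily small data lead to solutions of norm at least $\ve_0$. Corresponding theorems are known for slabs \cite{WT12}, for cylinders \cite{Wi17}, and for periodic Stokes flow \cite{BM25}. They all follow the solution until it leaves a small fixed neighborhood of equilibrium. They do not exclude that the growth then stops, as it does in B\'enard convection near onset. The physical picture, recalled in \cite{PS10}, is much stronger: disturbances should turn into ever longer spikes and bubbles. In large systems the mixing zone is observed to grow like $t^2$, see \cite{Di04,Yo84}.

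To our knowledge, growth at large amplitude has been proved only for other models. Alazard and Zuily \cite{AZ23} found a virial identity for irrotational water waves and deduced that the slope of an unstable surface grows polynomially as long as the solution exists. Yang \cite{Ya24} extended their approach to two irrotational fluids. For planar Stokes flow with equal viscosities, no surface tension and symmetric data, the length or the curvature of the interface is unbounded \cite{GG26}. For the Euler equations, weak solutions with a quadratically growing mixing zone are constructed in \cite{GKS21}.

\smallskip
It is the aim of this paper to treat the full system \eqref{NS}. Its energy is
\[
E=K+\sigma A-\frac b2\|h\|_2^2,\qquad K=\frac12\int\rho|u|^2,\qquad A=\int_\Sigma(R-1)\,dx .
\]
The flat state has energy zero. Our main result requires no smallness, no symmetry, and no bound on the slope, the curvature or the velocity.

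\begin{theorem}\label{T1}
Let $(u,h)$ be a solution of \eqref{NS} on $[0,T)$, $T\le\infty$, with $E(t_0)<0$ for some $t_0$.
\begin{itemize}
\item[(a)] Let $\Sigma=\T$ and $H(t)=\max\{1,\sup_{s\le t}\|h(s)\|_\infty\}$. Then
\[
t-t_0\le C\,H(t)^3\log(2H(t)),\qquad t_0\le t<T,
\]
where $C$ depends only on $\T$, $E(t_0)$ and the constants in \eqref{NS}. Hence either $T<\infty$, or $H(t)\ge c\,(t/\log t)^{1/3}$ for all large $t$.
\item[(b)] Let $\Sigma=\R^n$. Then either $T<\infty$, or $\|h(t)\|_2+\|h(t)\|_\infty$ is unbounded.
\end{itemize}
\end{theorem}

The energy is negative from the start if $u(0)=0$ and $h(0)\ne0$ is any superposition of unstable modes, of any size. For other shapes it becomes negative later.

\begin{theorem}\label{T2}
Let $h_*\in H^1(\Sigma)$, and suppose that $\hat h_*$ does not vanish identically on $\{0<|\xi|<\tau_*\}$. Then for all sufficiently small $\vt\neq0$, a solution with initial value $(0,\vt h_*)$ either breaks down or reaches negative energy, so that Theorem~\ref{T1} applies.
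\end{theorem}

On $\R^n$ this covers every nonzero $h_*\in H^1$ with compact support. Proposition~\ref{negative} gives a criterion for general initial velocities. Our last result shows that large heights really are attained before any breakdown, and at almost the rate of free fall.

\begin{theorem}\label{T3}
Let $\Sigma=\R^n$. There is $c>0$, depending only on $n,\rho_i,\mu_i$, such that for every sufficiently large $T$ problem \eqref{NS} has a solution on $[0,T]$ with $|\nabla h|\le1/2$,
\[
\|u(0)\|_{W^2_q(\Omega(0))}+\|h(0)\|_{W^3_q(\R^n)}\le 1/T\qquad\text{for all }2\le q\le\infty,
\]
and
\[
\min\Big\{\max_xh(T,x),\,-\min_xh(T,x)\Big\}\ \ge\ c\,\frac{\rho_2-\rho_1}{\rho_2+\rho_1}\,\frac{\gamma_aT^2}{\log^2T}.
\]
\end{theorem}

In particular, the number $\ve_0$ in the theorem of Pr\"uss and Simonett can be taken arbitrarily large.

\begin{remarks}
(a) Some hypothesis on the energy is needed in Theorem~\ref{T1}, as there are finger-shaped periodic equilibria, see \cite{BM25}. Multiplying $\sigma\kappa+bh=0$ by $h$ shows that their energy is $\frac\sigma2\int(R-1)^2/R>0$.

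(b) The graph property is needed as well. Three flat interfaces at heights $-s,0,s$ form a periodic equilibrium with energy $2\sigma-bs^2$, which is negative for large $s$.

(c) The exponent $2$ in Theorem~\ref{T3} is optimal in the periodic setting, in the sense explained at the end of Section~6.

(d) We do not decide which alternative in Theorem~\ref{T1} occurs, and we do not expect the exponent $1/3$ to be sharp. In part (b) of that theorem we do not show that $\|h\|_\infty$ alone is unbounded.
\end{remarks}

The use of negative energy goes back to Levine \cite{Le73}, and the idea of pairing the equations with $h$ is that of \cite{AZ23}. The identity in \cite{AZ23} depends on potential flow, and its application involves the slope. We test instead with a vertical shear flow whose profile is a mollification of $h$. Convexity of the area gives the capillary error a favorable sign, however steep the interface is, and the dissipation controls the inertial terms. Theorem~\ref{T3} rests on a convergent expansion in growing long waves, in the spirit of \cite{DR88,GN19}. In semi-Lagrangian coordinates, as used for long waves in \cite{Za80}, this expansion loses no derivatives and converges uniformly in the Reynolds number.

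%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy and Surface Force}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For a solenoidal field $X=(X',X_{n+1})\in H^1(\Sigma\times\R)$ let
\[
\cF(X)=\int_\Sigma(\sigma\kappa+bh)\,X(x,h)\cdot N\,dx .
\]
The dissipation is $\cD=\int2\mu|\sD u|^2\ge\min\{\mu_1,\mu_2\}\|\nabla u\|_2^2$. Testing \eqref{NS} with $u$ and with a time dependent field $X$ gives
\begin{gather}
E'=-\cD,\label{energy}\\
\frac d{dt}\int\rho u\cdot X=\int\rho u\cdot\big(\partial_tX+(u\cdot\nabla)X\big)-\int2\mu\,\sD u:\sD X+\cF(X).\label{momentum}
\end{gather}
Since $\dv u=0$, the kinematic condition yields
\begin{equation}\label{kinematic}
\partial_th=w(\cdot,0)-\dv_x\int_0^hv\,dy,\qquad \frac12\frac d{dt}\|h\|_2^2=\int_\Sigma\int_0^hw\,dy\,dx .
\end{equation}

Fix an even probability density $j\in C_c^\infty(\R^n)$ supported in the unit ball. Let $M_\ell$ be convolution with $j_\ell=\ell^{-n}j(\cdot/\ell)$, and put $Q=\int_\Sigma(R-1)^2/R\,dx$.

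\begin{lemma}\label{virial}
If $\|h\|_\infty\le H$ and $0<\ell\le H$, then
\[
\int_\Sigma(\sigma\kappa+bh)M_\ell h\,dx\ \ge\ 2K-2E+\sigma Q-2bH\ell A .
\]
\end{lemma}

\begin{proof}
The function $\Psi(p)=\sqrt{1+|p|^2}-1$ is convex, and its gradient at $\nabla h$ is $\nabla h/R$. By Jensen's inequality,
\[
\int\frac{\nabla h}R\cdot(M_\ell\nabla h-\nabla h)\le\int\Psi(M_\ell\nabla h)-\int\Psi(\nabla h)\le0 .
\]
Hence $\int\kappa M_\ell h\ge-\int|\nabla h|^2/R=Q-2A$.

For $|z|\le\ell$ put $s=|h-h(\cdot-z)|/\ell$. Then $s\le\int_0^1|\nabla h(\cdot-\theta z)|\,d\theta$, so $\int\Psi(s)\le A$. Since $s\le2H/\ell$, we also have $s^2=\Psi(s)(\Psi(s)+2)\le4H\Psi(s)/\ell$. Therefore
\[
\|h\|_2^2-\int hM_\ell h=\frac12\int j_\ell(z)\|h-h(\cdot-z)\|_2^2\,dz\le2H\ell A .
\]
Finally, $b\|h\|_2^2-2\sigma A=2K-2E$.
\end{proof}

The next lemma linearizes $\cF$, with an error that involves only the energy. We set $\cB=b+\sigma\Delta_x$.

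\begin{lemma}\label{force}
Let $X\in H^1\cap W^1_\infty$ be solenoidal, with $\cB X_{n+1}\in H^1\cap W^1_\infty$. Then
\[
\Big|\cF(X)-\int_\Sigma h\,\cB X_{n+1}(\cdot,0)\Big|\le C\big(A\|\nabla X\|_\infty+\|h\|_2^2\|\partial_y\cB X_{n+1}\|_\infty\big).
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $X$ is smooth. Put $\psi=X_{n+1}$ and $q=\nabla h/R$. As in \eqref{kinematic}, $\int hX\cdot N=\int\!\int_0^h\psi$. Since $\kappa\nabla h=\dv(q\otimes\nabla h-(R-1)I)$, integration by parts gives
\begin{multline*}
\int\kappa X\cdot N=-\int q\cdot(\nabla_x\psi+\nabla h\,\partial_y\psi)\\
+\int\big(q\otimes\nabla h-(R-1)I\big):\nabla_xX'+\int\Big(1-\frac1R\Big)\nabla h\cdot\partial_yX',
\end{multline*}
where the derivatives of $X$ are evaluated at $(x,h(x))$. We have $|q||\nabla h|\le2(R-1)$ and $|q-\nabla h|=(1-1/R)|\nabla h|\le R-1$. So, up to an error $CA\|\nabla X\|_\infty$, the right side equals
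\[
-\int\nabla h\cdot\nabla_x\psi(x,h)=\int\!\int_0^h\Delta_x\psi .
\]
It remains to replace $\cB\psi(x,y)$ by $\cB\psi(x,0)$ in $\int\!\int_0^h\cB\psi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Linearization and its Boundary Symbol}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\rho^0,\mu^0$ be the density and the viscosity of the flat state. In this section the viscosities carry a factor $\ve^2>0$, and all constants depend only on $n,\rho_i,\mu_i$. For $\lambda>0$ and $\xi\in\R^n$ let $\nabla_\xi=(i\xi,\partial_y)$, let $\sD_\xi$ be the corresponding symmetric gradient, and set
\begin{gather*}
\cV_\xi=\{U=(V,W)\in H^1(\R;\C^{n+1}):\ i\xi\cdot V+W'=0\},\\
\fa(U,\varphi)=\int_\R\big(\lambda\rho^0U\cdot\bar\varphi+2\ve^2\mu^0\,\sD_\xi U:\overline{\sD_\xi\varphi}\big)\,dy .
\end{gather*}
The form $\fa$ is coercive on $\cV_\xi$, because $2\|\sD_\xi U\|_2^2=\|\nabla_\xi U\|_2^2$. Let $Y^s$ consist of the functions on $\R\setminus\{0\}$ whose derivatives up to order $s$ are square integrable, bounded, and continuous up to $0$ from each side. We use the norms
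\[
|f|_s=\sum_{k=0}^s\omega^{s-k}\big(\|(\ve\partial_y)^kf\|_2+\|(\ve\partial_y)^kf\|_\infty\big),\qquad\omega=(\lambda+\ve^2|\xi|^2)^{1/2}.
\]

\begin{lemma}\label{resolvent}
For $f\in Y^0$ and $G\in Y^1$, the solution $U\in\cV_\xi$ of
\[
\fa(U,\varphi)=\int_\R\big(f\cdot\bar\varphi+\ve G:\overline{\nabla_\xi\varphi}\big)\,dy,\qquad\varphi\in\cV_\xi,
\]
belongs to $Y^2$, and $|U|_2\le C(|f|_0+|G|_1)$ uniformly in $\ve,\lambda,\xi$.
\end{lemma}

\begin{proof}
We treat the exponents $q=2$ and $q=\infty$ separately. Replacing $(U,G,\lambda,\ve)$ by $(\omega^2U,\omega G,\lambda/\omega^2,\ve/\omega)$, we may assume $\omega=1$. Then $\ve|\xi|\le1$. All terms of $\ve G:\overline{\nabla_\xi\varphi}$ can therefore be absorbed into $f$, except for $\ve g\cdot\partial_y\bar\varphi$ with a horizontal vector $g$. Put $d=\|f\|_q+\|g\|_q$. Let $\|\cdot\|_*$ be the $L_2$-norm if $q=2$, and the supremum of the $L_2$-norms over unit intervals if $q=\infty$.

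\smallskip
(i) Consider first the scalar equation
\begin{equation}\label{scalar}
cV-\ve(\ve\mu^0V'+\tilde g)'=\tilde f\quad\text{on }\R,\qquad V\in H^1(\R),
\end{equation}
with $c$ bounded above and below by positive constants, and $\|\tilde f\|_q+\|\tilde g\|_q\le Cd$. We claim that
\begin{equation}\label{scalarest}
\|V\|_q+\ve\|V'\|_q\le Cd .
\end{equation}
Rescale $y$ so that $\ve=1$. For $q=2$, test with $V$. For $q=\infty$, test with $\theta^2V$, where $\theta=\exp(-\alpha\sqrt{1+(y-y_0)^2})$ and $\alpha>0$ is small and fixed. The terms with derivatives of $\theta$ are absorbed, and we get $\|V\|_*+\|V'\|_*\le Cd$. Hence $\|V\|_\infty\le Cd$. Both $\mu^0V'+\tilde g$ and its derivative are then bounded by $Cd$ in $\|\cdot\|_*$, which gives \eqref{scalarest}.

\smallskip
(ii) If $\xi=0$, then $W=0$ and every component of $V$ solves an equation \eqref{scalar}. Otherwise we rotate $x$ and rescale $y$ so that $\xi=e_1$ and $\lambda+\ve^2=1$. Then $V_2,\dots,V_n$ solve \eqref{scalar} with $c=\lambda\rho^0+\ve^2\mu^0$. Moreover $V_1=iW'$, and for $\varphi=(i\chi'e_1,\chi)$ we have
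\[
\fa(U,\varphi)=\int(\lambda\rho^0+4\ve^2\mu^0)W'\bar\chi'+\lambda\rho^0W\bar\chi+\ve^2\mu^0(W''+W)(\bar\chi''+\bar\chi).
\]
This form is uniformly bounded and coercive for the norm $\|W\|_{H^1}+\ve\|W''\|_2$. Testing with $\chi=W$, or with $\chi=\theta^2W$ as in (i), gives
\[
\|W\|_q+\|V_1\|_*+\ve\|V_1'\|_*\le Cd .
\]
Define a distribution $p$ by
\begin{equation}\label{horizontal}
(\lambda\rho^0+4\ve^2\mu^0)V_1-\ve\big(\ve\mu^0(V_1'+iW)-g_1\big)'=f_1-ip .
\end{equation}
The weak formulation then states that $p'=f_{n+1}-\lambda\rho^0W+i\ve^2\mu^0(V_1'+iW)$, so $\|p'\|_*\le Cd$. By \eqref{horizontal}, the convolution of $p$ with a fixed bump function is bounded by $Cd$ in $L_q$. Thus $\|p\|_q\le Cd$, and \eqref{horizontal} is of the form \eqref{scalar}. So \eqref{scalarest} holds for all components of $V$. The derivative $\ve^2V''$ is read off from the equations on $y\ne0$, and the derivatives of $W$ from $W'=-iV_1$.
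\end{proof}

For $\xi\neq0$ and $\varphi\in\cV_\xi$, an integration by parts shows that
\begin{equation}\label{trace}
\bar\varphi_{n+1}(0)=\int_0^\infty f_\xi\cdot\bar\varphi\,dy,\qquad f_\xi=e^{-|\xi|y}(-i\xi,|\xi|),
\end{equation}
and there is a reflected formula on $y<0$. Let $Z=Z_{\lambda,\xi}\in\cV_\xi$ solve $\fa(Z,\varphi)=\bar\varphi_{n+1}(0)$, and let $m(\lambda,\xi)=Z_{n+1}(0)$. For $\xi=0$ both vanish. For $\xi\ne0$ they depend continuously on $(\lambda,\xi)$, and
\[
1/m=\min\{\fa(U,U):\ U\in\cV_\xi,\ W(0)=1\}.
\]
Since $\|f_\xi\|_2^2=|\xi|$, Lemma~\ref{resolvent} and \eqref{trace} give
\begin{equation}\label{Zm}
|Z|_2\le C(|\xi|+|\xi|^{1/2}),\qquad 0\le m\le\frac{|\xi|}{\rho_*\lambda}.
\end{equation}
We shall twice use the smoothed potential flow
\begin{equation}\label{trial}
U^\delta_\xi=\Big(-\frac{i\xi}{|\xi|}\,r',\,1\Big)e^{-|\xi|r}\in\cV_\xi,\qquad r(y)=\sqrt{y^2+\delta^2}-\delta,\quad\delta>0.
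\end{equation}
Note that $0\le|y|-r\le\delta$, $|r'|\le1$, $|r''|\le1/\delta$, $\|r''\|_2^2\le C/\delta$ and $\|r'-\operatorname{sgn}\|_2^2\le C\delta$. Choosing $\delta=\ve$ in the minimum above, we obtain
\begin{equation}\label{mlower}
1/m\le\rho_*\lambda/|\xi|+C\ve\qquad\text{for }1\le|\xi|\le2,\quad\lambda\le2,\quad\ve\le1.
\end{equation}

With $\beta=b-\sigma|\xi|^2$, the boundary symbol of the linearized problem is $\lambda-\beta m(\lambda,\xi)$; it is written out in \cite{PS10}. The function $\lambda\mapsto\lambda/m$ increases strictly from $0$ to $\infty$. So for $0<|\xi|<\tau_*$ the symbol has a unique positive zero $\lambda(\xi)$, which is a continuous function of $|\xi|$. The corresponding mode $U_\xi=\beta Z_{\lambda(\xi),\xi}$ satisfies
\begin{equation}\label{mode}
\fa(U_\xi,\varphi)=\beta\,\bar\varphi_{n+1}(0),\qquad (U_\xi)_{n+1}(0)=\lambda(\xi).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
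\section{Testing with Linear Modes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section $\ve=1$. Let $X(t)$ be solenoidal, let $\zeta(t)$ satisfy $\partial_t\zeta=-X_{n+1}(\cdot,0)$, and put
\[
\cL(t)=\int\rho u\cdot X+\int_\Sigma h\,\cB\zeta .
\]
By \eqref{momentum}, \eqref{kinematic} and Lemma~\ref{force},
\begin{equation}\label{Lprime}
\cL'=\int\rho u\cdot\partial_tX-\int2\mu\,\sD u:\sD X+\int_\Sigma w(\cdot,0)\cB\zeta+\int_\Sigma\nabla\cB\zeta\cdot\int_0^hv\,dy+\cR,
\end{equation}
where
\[
|\cR|\le C(K+A+\|h\|_2^2)\big(\|\nabla X\|_\infty+\|\partial_y\cB X_{n+1}\|_\infty\big).
\]

We first use the exact modes. Let $a$ be a bounded function with compact support in $\{0<|\xi|<\tau_*\}$ and with $a(-\xi)=\overline{a(\xi)}$. Set
\begin{equation}\label{packet}
(X,\zeta)(t)=\int a(\xi)e^{ix\cdot\xi-\lambda(\xi)t}\,(U_\xi(y),1)\,d\xi .
\end{equation}
On $\T$ the integral is a finite sum over the dual lattice.

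\begin{proposition}\label{negative}
Let $(u,h)$ be a solution on $[0,\infty)$ with $E(t)\ge0$ for all $t$, and suppose that $\vt^2:=K(0)+\sigma A(0)+\|h(0)\|_2^2\le1$. Then for the pair \eqref{packet} we have $|\cL(0)|\le C\vt^{3/2}$, with $C$ independent of the solution.
\end{proposition}

\begin{proof}
Let $\cN^2=\vt^2+\|h\|_2^2$. By \eqref{energy}, $\int_0^\infty\cD\,dt\le\vt^2$ and $K+\sigma A\le C\cN^2$. By \eqref{kinematic},
\[
\cN'\le\big\|\sup\nolimits_y|w|\big\|_2\le C(K\cD)^{1/4}\le C\cN^{1/2}\cD^{1/4}.
\]
Hence $\cN\le C\vt(1+t)^{3/2}$.

By \eqref{Zm}, the suprema in $y$ of $X$, $\partial_tX$, $\nabla X$ and their horizontal derivatives are $O(e^{-ct})$ in $L_2\cap L_\infty(\Sigma)$, and $\|X\|_2\le Ce^{-ct}$. By \eqref{mode}, the first three terms of \eqref{Lprime} add up to
\[
\int(\rho-\rho^0)u\cdot\partial_tX-\int2(\mu-\mu^0)\,\sD u:\sD X .
\]
These integrals and the fourth term of \eqref{Lprime} extend only over the region between $y=0$ and $y=h$. There
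\[
\iint|fg|\le\|f\|_2\,\|h\|_2^{1/2}\,\big\|\sup\nolimits_y|g|\big\|_4 .
\]
It follows that $|\cL'|\le Ce^{-ct}(\cN^2+\cN^{3/2}+\cN^{1/2}\cD^{1/2})$. Since $\cL(t)\to0$ as $t\to\infty$, integration gives the claim.
\end{proof}

On $\R^n$ we must also exclude that a bounded solution stores its negative energy in longer and longer waves. Let $\Pi_k$ be the Fourier projection onto $\{|\xi|<k\}$.

\begin{proposition}\label{long}
Let $\Sigma=\R^n$, and let $(u,h)$ be a solution on $[0,\infty)$ such that $\|h(t)\|_2+\|h(t)\|_\infty\le H$ for all $t$. Then $\sup_t\|\Pi_kh(t)\|_2\to0$ as $k\to0$.
\end{proposition}

\begin{proof}
By \eqref{energy}, $K$, $A$ and $\int_0^\infty\cD\,dt$ are bounded. Let $k$ be small, and put $P_k=\Pi_{2k}-\Pi_k$ and $\Lambda(\xi)=(\beta|\xi|/\rho_*)^{1/2}$. On the range of $P_k$, $\Lambda$ is comparable to $k^{1/2}$. Fix $s>0$ and a real function $\zeta_0=P_k\zeta_0$ with $\|\zeta_0\|_2=1$. For either sign, define
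\[
\hat\zeta(t)=e^{\mp\Lambda(t-s)}\hat\zeta_0,\qquad\hat X(t)=\pm\Lambda\hat\zeta(t)\,U_\xi^\delta,\qquad\delta=k^{-1/2},
\]
and denote the corresponding functionals by $\cL_\pm$. Let $X^0$ be defined like $X$, with $|y|$ in place of $r$ in \eqref{trial}. By \eqref{trace}, its reflection, and the choice of $\Lambda$,
\[
\int\rho^0u\cdot\partial_tX^0+\int_\Sigma w(\cdot,0)\cB\zeta=0 .
\]
Put $z=\|\zeta(t)\|_2$. The bounds on $r$, together with the theorems of Plancherel and Bernstein, give $\|X\|_2\le Cz$ and
\begin{gather*}
\|\partial_t(X-X^0)\|_2+\|\nabla X\|_2\le Ck^{3/4}z,\\
\|\partial_tX\|_{L_2(\{|y|<H\})}+\|\nabla\cB\zeta\|_2+\|\nabla X\|_\infty+\|\partial_y\cB X_{n+1}\|_\infty\le Ckz .
\end{gather*}
Since $\rho=\rho^0$ for $|y|>H$, \eqref{Lprime} yields $|\cL_\pm'|\le Ck^{3/4}(1+\cD^{1/2})z$.

We integrate $\cL_+'$ over $(s,\infty)$ and $\cL_-'$ over $(0,s)$. In both cases $z\le\exp(-ck^{1/2}|t-s|)$. Hence
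\[
|\cL_+(s)|+|\cL_-(s)|\le Ck^{1/4}+|\cL_-(0)|.
\]
Now $\cL_+(s)+\cL_-(s)=2\int h(s)\cB\zeta_0$, and $\zeta_0$ was arbitrary. Therefore
\[
\|P_kh(s)\|_2\le C\big(k^{1/4}+\|P_k(\rho u)(0)\|_2+\|P_kh(0)\|_2\big).
\]
The squares of the right sides are summable over small dyadic $k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to a Flat Interface and Ancient Solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For long waves, \eqref{NS} can be rescaled so that the viscosities are $\ve^2\mu_i$ with small $\ve$, $b=\rho_*$, and $0<\sigma\le\ve^2$. We consider this problem on $\Sigma=\R^n$. Constants depend only on $n,\rho_i,\mu_i$.

\begin{proposition}\label{ancient}
There are $\alpha,\ve_1>0$ such that for $\ve\le\ve_1$ the rescaled problem has a solution on $(-\infty,0]$ with $|\nabla h|\le1/2$, $\max h(0)\ge\alpha/2$, $\min h(0)\le-\alpha/2$, and
\begin{equation}\label{decay}
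\|u(t)\|_{W^2_q(\Omega(t))}+\|h(t)\|_{W^3_q}\le C\ve^{-2}e^{9t/10},\qquad t\le0,\quad 2\le q\le\infty .
\end{equation}
\end{proposition}

\begin{proof}
(i) \emph{Coordinates.} Given a solenoidal field $U=(V,W)$ which decays as $t\to-\infty$, let
\[
\eta=\partial_t^{-1}W,\qquad\Phi(t,x,y)=(x,y+\eta),\qquad F=\nabla\Phi,\qquad J=\det F=1+\partial_y\eta .
\]
Here $\partial_t^{-1}$ is integration from $-\infty$, and $\nabla$ applied to a vector field gives its Jacobian matrix. Note that
\begin{equation}\label{gradeta}
\nabla\eta=\partial_t^{-1}(\nabla_xW,-\dv_xV).
\end{equation}
If $\nabla\eta$ is small, we define $h=\eta(\cdot,0)$ and $u\circ\Phi=\bu:=J^{-1}FU$. By the Piola identity, $\dv u=0$. Moreover $F^{-1}(\bu-\partial_t\Phi)=J^{-1}(V,0)$. So the material derivative becomes $\partial_t+J^{-1}V\cdot\nabla_x$, and the kinematic condition holds.

Solenoidal test fields have the form $X\circ\Phi=J^{-1}F\varphi$ with $\dv\varphi=0$. Then $X\cdot N=\varphi_{n+1}(\cdot,0)$ on the interface. With $S=\mu^0(\nabla\bu\,F^{-1}+(\nabla\bu\,F^{-1})^{\sf T})$, the remaining equations therefore have the weak form
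\begin{multline*}
\int\rho^0(\partial_t\bu+J^{-1}V\cdot\nabla_x\bu)\cdot F\varphi+\ve^2\int JSF^{-\sf T}:\nabla(J^{-1}F\varphi)\\
=\int_\Sigma(\sigma\kappa+bh)\varphi_{n+1}(\cdot,0).
\end{multline*}
Separating the linear part, we arrive at
\begin{multline}\label{flat}
\int\rho^0\partial_tU\cdot\varphi+2\ve^2\mu^0\sD U:\sD\varphi-\int_\Sigma\cB h\,\varphi_{n+1}(\cdot,0)\\
=\int f\cdot\varphi+\ve G:\nabla\varphi+\ve^2\int_\Sigma\dv_xg(\cdot,0)\,\varphi_{n+1}(\cdot,0),
\end{multline}
where
\begin{align*}
f&=\rho^0\partial_tU-\rho^0F^{\sf T}(\partial_t\bu+J^{-1}V\cdot\nabla_x\bu)-\sum_{k,l}(\ve JSF^{-\sf T})_{kl}\,\ve\partial_l(J^{-1}F)_{k\,\cdot}\,,\\
G&=2\ve\mu^0\sD U-\ve F^{\sf T}SF^{-\sf T},\\
g&=\sigma\ve^{-2}\big((1+|\nabla_x\eta|^2)^{-1/2}-1\big)\nabla_x\eta .
\end{align*}
These expressions vanish to second order at $U=0$. Vertical derivatives of $\bu$ and $F$ occur in them only together with a factor $\ve$.

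\smallskip
(ii) \emph{An algebra of kernels.} Let $\cK=\{1\le|\xi|\le5/4\}$. By \eqref{Zm} and \eqref{mlower}, $9/10\le\lambda(\xi)\le2$ on $\cK$ if $\ve$ is small. With $(\xi_1,\dots,\xi_j)\in\cK^j$ we associate
\[
\lambda=\lambda(\xi_1)+\dots+\lambda(\xi_j),\qquad\xi=\xi_1+\dots+\xi_j,
\]
and the corresponding weight $\omega$ and norms $|\cdot|_s$. Then
\begin{equation}\label{cone}
\omega\ge\tfrac9{10},\qquad\lambda\ge\tfrac9{10}j,\qquad|\xi|\le2\lambda,\qquad |\xi|\le\tfrac45\lambda^2\ \text{ if }j\ge2 .
\end{equation}
Let $\fA^s$ be the real Banach space of sequences $k=(k_j)_{j\ge1}$ of Borel functions $k_j(\xi_1,\dots,\xi_j;y)$ which belong to $Y^s$ in the variable $y$, turn into their conjugates when all $\xi_l$ change sign, and satisfy
\[
\|k\|_s=\sum_j\sup_{\cK^j}|k_j|_s<\infty .
\]
We multiply by
\[
(kk')_j=\sum_{l=1}^{j-1}k_l(\xi_1,\dots,\xi_l)\,k'_{j-l}(\xi_{l+1},\dots,\xi_j).
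\]
The weight $\omega$ is subadditive in $(\lambda,\xi)$ and bounded below. So Leibniz's rule gives $\|kk'\|_s\le C\|k\|_s\|k'\|_s$ for $s\le2$, uniformly in $\ve$. Let $\partial_t$ and $\nabla_x$ act as multiplication by $\lambda$ and $i\xi$. By \eqref{cone}, the maps
\[
\partial_t,\nabla_x:\fA^2\to\fA^0,\qquad\ve\nabla:\fA^{s+1}\to\fA^s,\qquad\partial_t^{-1},\partial_t^{-1}\nabla_x:\fA^2\to\fA^2
\]
are uniformly bounded, and so are the inclusions $\fA^{s+1}\subset\fA^s$.

Let $\fA^2_\sigma$ be the closed subspace of vector valued $U\in\fA^2$ with $U_j\in\cV_\xi$. For such $U$ we define $\nabla\eta\in\fA^2$ by \eqref{gradeta}; it is continuous across $y=0$. We expand $J^{-1}$, $F^{-1}$ and $(1+|\nabla_x\eta|^2)^{-1/2}$ in powers of $\nabla\eta$, and write all products in some fixed order. The formulas in (i) then define a map
\[
U\mapsto(f,G,g)\in\fA^0\times\fA^1\times\fA^2
\]
near the origin of $\fA^2_\sigma$. It vanishes at $0$, and on a small ball of radius $r$ its Lipschitz constant is at most $Cr$. Its values have no component with $j=1$.

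\smallskip
(iii) \emph{The linear problem.} For $j\ge2$, equation \eqref{flat} for the kernels reads
\[
\fa(U_j,\varphi)-\frac\beta\lambda W_j(0)\bar\varphi_{n+1}(0)=\int\big(f_j\cdot\bar\varphi+\ve G_j:\overline{\nabla_\xi\varphi}\big)+\ve^2i\xi\cdot g_j(0)\,\bar\varphi_{n+1}(0).
\]
Let $\tilde U=(\tilde V,\tilde W)$ solve this problem without the second term on the left. Since $\ve^2|\xi|\,|Z|_2\le C\omega^2$ by \eqref{Zm}, Lemma~\ref{resolvent} gives
\[
|\tilde U|_2\le C(|f_j|_0+|G_j|_1+|g_j|_2).
\]
The full problem is solved by
\[
U_j=\tilde U+\frac{\beta\,\tilde W(0)}{\lambda-\beta m}\,Z .
\]
By \eqref{Zm} and \eqref{cone}, $\lambda-\beta m\ge\lambda-|\xi|/\lambda\ge\lambda/5$ and $|Z|_2\le C\lambda$. Also $|\beta|\le C\omega^2$, because $\sigma\le\ve^2$. Hence $|U_j|_2\le C|\tilde U|_2$. This defines a uniformly bounded solution operator $\mathcal S$, with values in $\fA^2_\sigma$ and first component zero. Measurability is preserved, since the solution depends continuously on $(\lambda,\xi)$ for $\xi\ne0$.

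Let $U^0\in\fA^2_\sigma$ have the single component $U^0_1=U_\xi$. By \eqref{mode} it solves the homogeneous linear problem, and $\|U^0\|_2\le C$. For small $\alpha>0$, independent of $\ve$, the contraction principle gives a solution of
\[
U=\alpha U^0+\mathcal S\big((f,G,g)(U)\big),\qquad\|U-\alpha U^0\|_2\le C\alpha^2 .
\]

\smallskip
(iv) \emph{Summation.} Fix a bounded even function $a_0\ge0$ with integral one, supported in $\cK\cap\{|\xi\cdot e_1|\ge1\}$. Let $a(\xi)=-i\operatorname{sgn}(\xi\cdot e_1)a_0(\xi)$. For $t\le0$ we map $k\in\fA^0$ to the real function
\[
\sum_j\int_{\cK^j}k_j\,e^{\lambda t+ix\cdot\xi}\,a(\xi_1)\cdots a(\xi_j)\,d\xi_1\cdots d\xi_j .
\]
This map respects products and derivatives. The $L_\infty$-norm of the image is at most $\|k\|_0\,e^{9t/10}$. By Plancherel's theorem and the inequalities of Minkowski and Young, its $L_2$-norm and the $L_2$-norms of its traces on $y=0$ are at most $C\|a\|_2\|k\|_0\,e^{9t/10}$.

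The image of $U$ therefore solves \eqref{flat}, and $|\nabla\eta|\le C\alpha\le1/2$. The functions $\bu$ and $\nabla\eta$ are continuous. They are $C^1$ in $t$ and $C^2$ in space up to $y=0$ from each side, and \eqref{decay} follows from their bounds in $\fA^2$. De Rham's theorem provides the pressure, and the weak formulation yields the stress condition. So $(u,h)$ is a solution. Finally,
\[
h(0,x)=\alpha\int a_0(\xi)\operatorname{sgn}(\xi\cdot e_1)\sin(x\cdot\xi)\,d\xi+O(\alpha^2).
\]
At $x=\pm\frac\pi2e_1$ the integral has sign $\pm$ and modulus at least $\sin(5\pi/8)>9/10$. Decreasing $\alpha$ if necessary completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Fix $0<E_*\le\min\{\sigma,b,-E(t_0)\}$, so that $E(t)\le-E_*$ for $t\ge t_0$. Given $H\ge1$, let $\chi(y)=\chi_0(y/H)$, where $\chi_0\in C_c^\infty(-3,3)$ equals $1$ on $[-2,2]$. For a function $\psi$ on $\Sigma$ whose spectrum stays away from $0$, put
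\[
\cX\psi=\big(-\chi'(y)\nabla\Delta^{-1}\psi,\ \chi(y)\psi\big).
\]
This field is solenoidal and supported in the strip $\mathsf S=\{|y|<3H\}$. For $|y|\le2H$ it is the vertical shear flow $\psi e_{n+1}$. Hence, if $\|h\|_\infty\le H$,
\begin{equation}\label{shear}
\cF(\cX\psi)=\int_\Sigma(\sigma\kappa+bh)\psi .
\end{equation}

\medskip\noindent
{\sl Proof of Theorem \ref{T1}}(a). Fix $t_1\in(t_0,T)$ and $H=H(t_1)$. We work on $[t_0,t_1]$, with constants independent of $H$ and $t_1$. Let
\[
\ell=\frac{E_*}{4bH},\qquad\phi=M_\ell h,\qquad X=\cX\phi,\qquad I=\int\rho u\cdot X,
\]
and put $Y=K+|E|+\sigma Q/2$.

\smallskip
(i) Since $\T$ has measure one, $A\le1+Q$. Thus $2bH\ell A\le(E_*+\sigma Q)/2$, and Lemma~\ref{virial} together with \eqref{shear} gives
\[
\cF(X)\ge Y\ge E_* .
\]
Furthermore, $\|\nabla h\|_1\le2+Q\le CY$ and $\frac b2\|h\|_2^2=K+\sigma A+|E|\le CY$. Therefore
\[
\|\nabla\phi\|_\infty\le CH/\ell\le CH^2,\qquad\|\nabla\phi\|_2^2\le\|\nabla\phi\|_\infty\|\nabla h\|_1\le CH^2Y .
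\]
By elliptic regularity on $\T$, the field $X=(X',X_{n+1})$ satisfies
\begin{equation}\label{Xbounds}
\|\nabla X\|_2^2\le CH^3Y,\qquad\|\nabla X\|_\infty\le CH^2,\qquad\|\nabla X'\|_\infty\le CH .
\end{equation}

\smallskip
(ii) We estimate the inertial terms in \eqref{momentum}. Let $\bar u(t,y)$ be the mean of $u$ over $\T$, and let $\bar c(t)$ be the mean of $u$ over $\mathsf S$. Both are horizontal vectors, as $u$ is solenoidal and square integrable. Poincar\'e's inequality gives
\begin{equation}\label{poincare}
\|u-\bar u\|_2\le C\cD^{1/2},\qquad\|\bar u-\bar c\|_{L_2(\mathsf S)}\le CH\cD^{1/2}.
\end{equation}
The horizontal part of $\cX\psi$ has mean zero over $\T$, and it is supported in two layers in each of which $\rho$ is constant. So $\int\rho\bar u\cdot\cX\psi=0$, and
\begin{equation}\label{pairing}
\Big|\int\rho u\cdot\cX\psi\Big|\le C(H\cD)^{1/2}\|\psi\|_2 .
\end{equation}
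In particular $|I|\le C(H\cD Y)^{1/2}$.

By \eqref{kinematic}, we have $(\partial_t+\bar c\cdot\nabla)X=\cX\psi$ with
\[
\psi=M_\ell\Big(w(\cdot,0)-\dv_x\int_0^h(v-\bar c)\,dy\Big).
\]
From \eqref{poincare} we get
\[
\|\psi\|_2\le C\cD^{1/2}+C\ell^{-1}H^{1/2}\|v-\bar c\|_{L_2(\mathsf S)}\le CH^{5/2}\cD^{1/2}.
\]
By \eqref{pairing}, this part of the inertial term is at most $CH^3\cD$ in modulus.

The remaining part is $\int\rho u\cdot((u-\bar c)\cdot\nabla)X$. We split the first factor as $u=(u-\bar u)+(\bar u-\bar c)+\bar c$. The first summand contributes at most $CH^3\cD$, by \eqref{Xbounds} and \eqref{poincare}. So does the second, because it meets only $X'$. The third contributes
\[
\bar c\cdot\int\rho\,((u-\bar c)\cdot\nabla)X'=0,
\]
since $\rho$ is constant on the two layers and $u-\bar c$ is solenoidal.

\smallskip
(iii) The viscous term in \eqref{momentum} is at most $C(H^3\cD Y)^{1/2}$ in modulus. Altogether,
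\[
I'\ge Y/2-CH^3\cD,\qquad|I|\le C(H\cD Y)^{1/2}.
\]
Let $[s,s+\tau]\subset[t_0,t_1]$ with $\tau\ge2$, and let $\theta(t)=\min\{1,t-s,s+\tau-t\}$ on this interval. Multiply the first inequality by $\theta^2$, integrate by parts, and use the second one. This gives $\int\theta^2Y\le C_1H^3\int_s^{s+\tau}\cD$. Since $|E|$ is nondecreasing and $|E|'=\cD$, we conclude that
\[
(\tau-2)\,|E(s)|\le C_1H^3\big(|E(s+\tau)|-|E(s)|\big).
\]
So $|E|$ at least doubles on each time interval of length $\tau=C_1H^3+2$. But $E_*\le|E|\le bH^2/2$ on $[t_0,t_1]$. Hence
\[
t_1-t_0\le(C_1H^3+2)\Big(1+\log_2\frac{bH^2}{2E_*}\Big),
\]
which is the assertion. \hfill$\square$

\medskip\noindent
{\sl Proof of Theorem \ref{T1}}(b). Suppose that $T=\infty$ and that $\|h\|_2+\|h\|_\infty\le H$ for all $t$, where $H\ge1$. Then $K$, $A$ and $\int_0^\infty\cD\,dt$ are bounded. Let $X=\cX M_\ell(1-\Pi_k)h$. By \eqref{shear}, Lemma~\ref{virial} and the bound $\|\nabla h/R\|_2^2\le2A$, we have for $t\ge t_0$
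\[
\cF(X)\ge2E_*-2bH\ell A-\sigma(2A)^{1/2}k\|h\|_2-b\|\Pi_kh\|_2^2 .
\]
By Proposition~\ref{long} we can fix $\ell$ and $k$ so small that $\cF(X)\ge E_*$ for all $t\ge t_0$.

The field $X$ is bounded in $H^1\cap W^1_\infty$, so $I=\int\rho u\cdot X$ is bounded. Since $\sup_y\|u(\cdot,y)\|_2^2\le C(K\cD)^{1/2}$, \eqref{kinematic} yields
\[
\|u\|_{L_2(\mathsf S)}+\|\partial_tX\|_2\le C\cD^{1/4}.
\]
Now \eqref{momentum} gives $I'\ge E_*-C\cD^{1/2}$. Hence $E_*(t-t_0)\le C+C(t-t_0)^{1/2}$ for all $t\ge t_0$, which is impossible. \hfill$\square$

\medskip\noindent
{\sl Proof of Theorem \ref{T2}.} The symbol of $\cB$ is positive on $\{|\xi|<\tau_*\}$. So we can choose $a$ in \eqref{packet} with $\int h_*\cB\zeta(0)=1$. For the initial value $(0,\vt h_*)$ we then have $\cL(0)=\vt$, while $K(0)+\sigma A(0)+\|h(0)\|_2^2\le C\vt^2$. If the solution is global and $E\ge0$ for all times, Proposition~\ref{negative} gives $|\vt|\le C|\vt|^{3/2}$. This fails for small $\vt\ne0$. \hfill$\square$

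\medskip\noindent
{\sl Proof of Theorem \ref{T3}.} Measure lengths in units of $L$ and times in units of $t_L=(\rho_*L/b)^{1/2}$. Then \eqref{NS} retains its form, with $\mu_i$, $b$, $\sigma$ replaced by
\[
\ve^2\mu_i,\qquad\rho_*,\qquad\sigma t_L^2/L^3,\qquad\text{where }\ve^2=t_L/L^2 .
\]
For large $L$ we have $\ve\le\ve_1$ and $\sigma t_L^2/L^3\le\ve^2$, so Proposition~\ref{ancient} applies. In the original variables it gives a solution on $(-\infty,0]$ with $\max h(0)\ge\alpha L/2$, $\min h(0)\le-\alpha L/2$ and
\[
\|u(-T)\|_{W^2_q}+\|h(-T)\|_{W^3_q}\le CL^{(n+5)/2}\exp\Big(-\frac{9T}{10t_L}\Big).
\]
Given a large $T$, determine $L$ by $T=(n+5)\,t_L\log L$. Then $T\le L\le T^2$, and the right side above is at most $CL^{-2}\le1/T$. Moreover,
\[
L=\frac b{\rho_*}\,\frac{T^2}{(n+5)^2\log^2L}\ge\frac b{\rho_*}\,\frac{T^2}{4(n+5)^2\log^2T}.
\]
A translation in time completes the proof. \hfill$\square$

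\medskip
We close with the optimality of the exponent $2$. Replace $a_0$ in Section~5 by two point masses at $\pm e_1$. The same proof then gives solutions of period $2\pi L$ which start within $1/T$ of equilibrium and satisfy $\|h(T)\|_2\ge cT^2/\log^2T$. Conversely, on any torus \eqref{energy} and \eqref{kinematic} imply
\[
\frac d{dt}\|h\|_2^2\le2\|h\|_1^{1/2}\|w\|_2\le C\|h\|_2^{1/2}\big(|E(0)|+\|h\|_2^2\big)^{1/2}.
\]
So every solution with $|E(0)|+\|h(0)\|_2\le1$ satisfies $\|h(t)\|_2\le C(1+t^2)$, with $C$ independent of the period.

\end{document}
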